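\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\calF}{\mathcal F}
\newcommand{\calH}{\mathcal H}
\newcommand{\wL}{\widetilde L}
\newcommand{\id}{\operatorname{id}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Var}{\operatorname{Var}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\title[Finite dimensional leafwise cohomology]{Foliations of three-manifolds with finite dimensional leafwise cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider an oriented and transversely oriented $C^\infty$ foliation of codimension one on a closed three-manifold, with all leaves dense. We prove that it is homogeneous if its leafwise reduced cohomology of degree one has finite dimension: it is either $C^\infty$ conjugate to the weak stable foliation of an algebraic Anosov flow, or topologically conjugate to a homogeneous foliation of a nilmanifold. The foliations whose unreduced leafwise cohomology has finite dimension are completely classified up to $C^\infty$ conjugacy.
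\end{abstract}

\maketitle

\section{Introduction}

Let $\calF$ be a $C^\infty$ foliation of a closed manifold $M$. The forms along the leaves that are $C^\infty$ on $M$ make up a complex $(\Omega^\cdot(\calF),d_\calF)$, whose cohomology is the \emph{leafwise cohomology} $H^\cdot(\calF)$. Dividing the closed forms by the $C^\infty$ closure of the exact ones gives the \emph{leafwise reduced cohomology} $\calH^\cdot(\calF)$. The complex is not elliptic, and both spaces can have infinite dimension even if every leaf is dense.

The classical examples of finite dimension are homogeneous. For linear foliations of tori, $H^\cdot(\calF)$ has finite dimension under a Diophantine condition \cite{AS}. For homogeneous foliations of nilmanifolds with dense leaves, defined by normal subgroups, $\calH^\cdot(\calF)$ always has finite dimension \cite[Theorem~2.10]{AH}. Weak stable foliations of algebraic Anosov flows in dimension three give further examples \cite{MM,MT}. In the other direction, \'Alvarez L\'opez and Hector \cite{AH} used intersection numbers of subfoliations to obtain infinitely many independent classes from the handles or the ends of the leaves. They asked for a geometric characterization of the foliations with $\dim\calH^\cdot(\calF)<\infty$, above all when the leaves are dense and the manifold is closed. The closest classification known to us concerns flows: a cohomology-free vector field on a closed three-manifold is conjugate to a Diophantine constant vector field on the torus \cite{Fo,Ko,Ma}.

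This paper treats the problem for foliations by surfaces of closed three-manifolds. Under the usual orientability assumptions, the answer is a rigidity theorem: \emph{if the leaves are dense and $\dim\calH^1(\calF)<\infty$, then $\calF$ is conjugate to a homogeneous foliation.} No transverse structure is assumed. We obtain a necessary and sufficient condition for $\dim\calH^\cdot(\calF)<\infty$ on every manifold other than the three-torus, and for $\dim H^\cdot(\calF)<\infty$ on every manifold. One case of the converse is not settled here: we do not know whether $\dim\calH^1(\calF)<\infty$ for the foliations of the three-torus by planes that are not smoothly linearizable.

The main difficulty is that the generic leaf may be a plane, so that there are no cycles to intersect. We replace the cycles of \cite{AH} by paths going to infinity. A path along which the holonomy contracts at both ends defines a functional on $\calH^1(\calF)$. A path along which it expands at both ends defines almost closed forms, which a transfer operator turns into closed ones. At high transverse frequency, the pairing between the two is the intersection number of the paths. So finite dimension allows only one point at infinity of each leaf towards which the holonomy expands, and the geodesics directed to these points yield an Anosov flow. The work of Ghys and Barbot then identifies the foliation.

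The transfer operator is available only if the holonomy can be expanded at every point, and we must prove that this is so when some leaf is a plane. For one-ended finitely presented groups of real analytic circle diffeomorphisms, non-expandable points were studied by Filimonov and Kleptsyn \cite{FK}. From them we borrow the idea of playing local discreteness against the connectedness of large circles. Lines of expansion were used by Deroin \cite{De} to classify locally discrete expanding analytic groups. In the $C^\infty$ case flat germs have to be controlled. We do this with an argument of Duminy and a projectively invariant estimate, and then study the variation of the nonlinearity of the holonomy on the circle at infinity of a leaf.

\section{Main results}

Manifolds, foliations, flows and forms are $C^\infty$ unless otherwise stated. Throughout the paper, \emph{$M$ is a closed connected three-manifold, and $\calF$ is an oriented and transversely oriented foliation of codimension one on $M$ all of whose leaves are dense.} A conjugacy is a homeomorphism, or a diffeomorphism, taking leaves to leaves.

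There are two families of models. An Anosov flow on $M$ is \emph{algebraic} if, up to finite coverings, it is the suspension of a hyperbolic automorphism of the two-torus or the diagonal flow on a compact quotient of $\widetilde{SL}(2,\R)$. Its weak stable foliation is called an \emph{algebraic Anosov foliation}.

A \emph{nilfoliation} is a foliation with dense leaves defined by a closed left invariant $1$-form on a compact quotient $\Gamma\backslash H$, where $H$ is $\R^3$ or the Heisenberg group. Its leaves are cylinders, or else they are planes and the manifold is the three-torus. Let $a_0,\dots,a_d$ be a basis of the group of periods of the form, let $\alpha_i=a_i/a_0$, and let $\|\cdot\|$ be the distance to $\Z$. The nilfoliation is \emph{Diophantine} if there are $c,\tau>0$ with
\begin{equation}\label{e:dioph}
\max_{1\le i\le d}\|n\alpha_i\|\ge c\,n^{-\tau}\qquad\text{for all } n\ge1 .
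\end{equation}

\begin{thm}\label{t:main}
If $\dim\calH^1(\calF)<\infty$, then $\calF$ is either $C^\infty$ conjugate to an algebraic Anosov foliation or topologically conjugate to a nilfoliation.
\end{thm}

This is contained in the next two theorems, which also give converses.

\begin{thm}\label{t:holonomy}
Suppose that some leaf of $\calF$ has non-trivial holonomy. Then the following are equivalent:
\begin{enumerate}
\item[(i)] $\dim\calH^1(\calF)<\infty$.
\item[(ii)] $\dim H^\cdot(\calF)<\infty$.
\item[(iii)] $\calF$ is the weak stable foliation of an Anosov flow.
\item[(iv)] $\calF$ is $C^\infty$ conjugate to an algebraic Anosov foliation.
\end{enumerate}
\end{thm}

\begin{thm}\label{t:noholonomy}
Suppose that all leaves of $\calF$ have trivial holonomy.
\begin{enumerate}
\item[(i)] If $\dim\calH^1(\calF)<\infty$, then $\calF$ is topologically conjugate to a nilfoliation.
\item[(ii)] If the leaves are cylinders, then $\dim\calH^\cdot(\calF)<\infty$.
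\item[(iii)] $\dim H^\cdot(\calF)<\infty$ if and only if $\calF$ is $C^\infty$ conjugate to a Diophantine nilfoliation.
\end{enumerate}
\end{thm}

Two corollaries are immediate.

\begin{cor}
We have $\dim H^\cdot(\calF)<\infty$ if and only if $\calF$ is $C^\infty$ conjugate to an algebraic Anosov foliation or to a Diophantine nilfoliation.
\end{cor}

\begin{cor}
If $M$ is not the three-torus, then $\dim\calH^\cdot(\calF)<\infty$ if and only if $\calF$ is $C^\infty$ conjugate to an algebraic Anosov foliation or topologically conjugate to a nilfoliation. If $M$ is hyperbolic, then $\dim\calH^1(\calF)=\infty$ for every $\calF$.
\end{cor}

\begin{exmp}
The fundamental group of a closed oriented surface of genus two embeds densely in $PSL(2,\R)$ \cite{BGSS}. Suspend the resulting action on the circle. All leaves are planes except for countably many cylinders, just as for an Anosov foliation. But the action is not discrete, so the foliation is not an algebraic Anosov one, and $\dim\calH^1(\calF)=\infty$.
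\end{exmp}

\begin{exmp}
Take a minimal circle diffeomorphism that is not smoothly conjugate to a rotation, suspend it, and multiply the manifold and the leaves by a circle. Theorem~\ref{t:noholonomy}(ii) applies. So the second conjugacy in Theorem~\ref{t:main} cannot always be made smooth.
\end{exmp}

\section{Derivatives of the holonomy}\label{s:prelim}

In Sections~\ref{s:prelim}--\ref{s:anosov} we suppose that some leaf has non-trivial holonomy. Then there is no invariant transverse measure, since it would have full support and force all holonomy to be trivial. Therefore the following facts apply.
\begin{itemize}
\item Any metric on the leaves is conformal to a metric of curvature $-1$ which is continuous on $M$ together with its leafwise derivatives \cite{Can}. Lengths, angles and areas in the leaves will refer to this metric.
\item Some leaf contains a loop with hyperbolic holonomy. Moreover, from any initial point, the holonomy along almost every leafwise Brownian path contracts a transverse interval exponentially \cite[Theorem~1.1 and Corollary~1.3]{DK}. By bounded distortion, its derivative tends to zero. This is not affected by the conformal change of metric, which only reparametrizes the paths.
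\end{itemize}
Also, as for any foliation, some leaf has trivial holonomy \cite{EMT}.

Fix a flow $\varphi^y$ transverse to $\calF$ with a closed orbit $T\equiv\R/\Z$. A \emph{holonomy map} is a diffeomorphism between arcs of $T$ whose germs are all defined by leafwise paths. A point of $T$ is \emph{hyperbolic} if it is fixed by a holonomy map with derivative different from $1$ there. These points are dense in $T$.

Let $c$ be a leafwise path from $p$, parametrized by arc length. The pull-back of $\calF$ by $(s,y)\mapsto\varphi^y(c(s))$ is given by an equation $dy/ds=V(\dot c(s),y)$, where $V$ is a smooth function on $T\calF\times\R$, linear in the first variable, with $V(\cdot,0)=0$. The solution $h_s(t)$ with $h_0(t)=t$ is the holonomy along $c$, and
$$c_t(s)=\varphi^{h_s(t)}(c(s))$$
is a leafwise path. We have
\begin{equation}\label{e:ode}
\log h_s'(t)=\int_0^s\partial_yV(\dot c(u),h_u(t))\,du .
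\end{equation}

Let $\wL_p$ be the universal covering of the leaf through $p$, based at $p$; it is a hyperbolic plane. Points and paths of $\wL_p$ and their projections are denoted by the same letters. The germ of $h_s$ depends only on $q=c(s)\in\wL_p$, and is also written $h_q$. Put
$$w_p(q)=h_q'(0),\qquad N_p(q)=h_q''(0)/h_q'(0).$$
The functions $w_p(\exp v)$ and $N_p(\exp v)$ are continuous in $v\in T\calF$. A change of base point gives $w_p=w_p(q)\,w_q$ and $N_p=N_p(q)+w_p(q)\,N_q$. We omit the base point when it is clear. By \eqref{e:ode} there is a constant $A$ with
\begin{equation}\label{e:lip}
|dw|\le Aw,\qquad |dN|\le Aw .
\end{equation}
We say that $\calF$ is \emph{expanding} if $w_p$ is unbounded for every $p$. The \emph{weight} of a path $c$ in $\wL_p$ is $\int_cw_p\,ds$.

\begin{lem}\label{l:distortion}
For each $S$ there are $\delta>0$ and constants $C_j$ with the following property. If $c$ starts at $p$ and has weight at most $S$, then $w(c(s))\le1+AS$, each $h_s$ is defined on $[-\delta,\delta]$, and on this interval
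$$h_s'\ge w(c(s))/2,\qquad |h_s^{(j)}|\le C_j\,w(c(s))\quad(j\ge1).$$
\end{lem}

\begin{proof}
The first bound follows from \eqref{e:lip}. As long as $h_u'\le2w(c(u))$ on $[-\delta,\delta]$ for $u\le s$, formula \eqref{e:ode} gives $|\log h_s'(t)-\log h_s'(0)|\le CS\delta$. For small $\delta$ this is less than $\log2$, so the inequality persists for all $s$. By induction on $j$, the derivative of order $j\ge1$ of the integrand in \eqref{e:ode} is $O(w(c(u)))$. This bounds $(\log h_s')^{(j)}$, and hence $h_s^{(j+1)}/h_s'$.
\end{proof}

\begin{lem}\label{l:rays}
For each $\theta\in(0,\pi]$ there is $S(\theta)$ such that, for all $p$, every arc of length $\theta$ of leafwise directions at $p$ contains the direction of a geodesic ray of weight at most $S(\theta)$.
\end{lem}

\begin{proof}
Fix a large $\ell$. Brownian motion in $\wL_p$ converges to a point at infinity, uniformly distributed as seen from $p$, and $w_p$ tends to zero along it. So for each unit vector $v\in T_p\calF$ there is a geodesic segment $[p,q]$ of length greater than $\ell$, making an angle less than $\theta/10$ with $v$, with $w_p(q)<1/2$. These conditions are open, so by compactness the length can be bounded by some $R$.

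Start with the central direction of the given arc, and iterate, using each time the final tangent vector of the previous segment. If $\ell$ is large, the resulting broken geodesic is at uniformly bounded distance from a ray whose direction lies in the arc. Along that ray $w\le C2^{-s/R}$.
\end{proof}

\section{Leafwise cohomology and transfer operators}

Fix a finite covering of $M$ by compact foliation charts, with leafwise coordinates $x$ and transverse coordinate $y$. For a leafwise form $u$, let $\|u\|_r$ be the maximum of the absolute values of the partial derivatives of order at most $r$ of its coefficients in these charts. An operator $R$ on $\Omega^k(\calF)$ will be called a \emph{transfer operator} if, in each chart, $Ru$ is a finite sum of terms
$$\int K(x,y,x')\,u(x',\gamma(y))\,dx',$$
where $u$ is written in one of the charts, $K$ and $\gamma$ are smooth, and $|\gamma'|\le1/2$. The next lemma is a form of the usual quasi-compactness of such operators \cite{Ru}.

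\begin{lem}\label{l:fredholm}
Let $R$ be a transfer operator preserving a closed subspace $Z\subset\Omega^k(\calF)$. Then there are an integer $r_0$ and operators $Q,\Pi$ on $Z$, bounded for every norm $\|\cdot\|_r$ with $r\ge r_0$, such that $\Pi$ has finite rank and $(1-R)Q=1-\Pi$.
\end{lem}

\begin{proof}
Differentiation gives $\|Ru\|_r\le C2^{-r}\|u\|_r+C_r\|u\|_{r-1}$, with $C$ independent of $r$. Take $r_0$ with $C2^{-r_0}\le1/2$. For $r\ge r_0$ and $0\le\tau\le1$ we get
$$\|u\|_r\le2\|(1-\tau R)u\|_r+2C_r\|u\|_{r-1}.$$
Let $Z_r$ be the $C^r$ closure of $Z$. Since the inclusion of $C^r$ in $C^{r-1}$ is compact, each $1-\tau R$ is semi-Fredholm on $Z_r$. So $1-R$ is Fredholm of index zero.

Choose a bounded operator $\Pi_0$ of finite rank such that $1-R+\Pi_0$ is invertible on $Z_{r_0}$. By density, its image can be taken in $Z$. On each $Z_r$ with $r\ge r_0$, the operator $1-R+\Pi_0$ is injective and has index zero, so it is invertible. Its inverse $Q$ therefore preserves $\bigcap_rZ_r=Z$. Set $\Pi=\Pi_0Q$.
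\end{proof}

\begin{prop}\label{p:finite}
If $\calF$ is the weak stable foliation of an Anosov flow $\psi^t$, then $\dim H^\cdot(\calF)<\infty$.
\end{prop}

\begin{proof}
Take vector fields $Y_1,\dots,Y_m$ spanning $T\calF$. Let $P$ be the average of the pull-backs by $\exp(a_1Y_1)\cdots\exp(a_mY_m)$ against a smooth probability density supported near $a=0$. Then $P$ is an integral operator along the plaques with a smooth kernel. Since $\psi^{-t}$ contracts the normal bundle, $R=P\circ(\psi^{-t})^*$ is a transfer operator for large $t$. By the homotopy formula along the leaves, $1-R$ takes closed forms to exact forms. Apply Lemma~\ref{l:fredholm} to the space of closed forms: each of them is cohomologous to an element of the image of $\Pi$.
\end{proof}

\begin{prop}\label{p:primitive}
If $\calF$ is expanding, there are an integer $r_0$ and a linear map $G:\Omega^2(\calF)\to\Omega^1(\calF)$, bounded for every $\|\cdot\|_r$ with $r\ge r_0$, such that $d_\calF G\Theta=\Theta$ for every exact $\Theta$.
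\end{prop}

\begin{proof}
Fix a large $\Lambda_0$. Given $p$, choose $q\in\wL_p$ with $w_p(q)>\Lambda_0$, an open disc $D\subset\wL_p$ containing $p$ and $q$, and a $2$-form $\nu$ of integral one supported near $q$. For a small interval $I$ around $0$, the map $j(x,t)=\varphi^{h_x(t)}(x)$ is a local diffeomorphism $D\times I\to M$ taking the slices $D\times\{t\}$ into leaves.

A form $\Theta\in\Omega^2(\calF)$ supported near $p$ lifts to a form $\tilde\Theta$ supported near $(p,0)$. Let $a(t)$ be its integral over $D\times\{t\}$. The Poincar\'e lemma with compact supports gives $\tilde\Theta-a(t)\nu=d\kappa$ along the slices, where $\kappa$ has compact support and depends on $\Theta$ linearly and boundedly for each $C^r$ norm. Push this equality forward by $j$, and use a finite partition of unity of $M$. We get operators $R$ and $K$ with $1-R=d_\calF K$, where $K$ is bounded for all $\|\cdot\|_r$ and $R\Theta$ is a sum of terms $j_*(a\nu)$.

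The transverse coordinates of our charts are uniformly comparable with the time of $\varphi$. So $R$ is a transfer operator if $\Lambda_0$ is large. With $Z=\Omega^2(\calF)$, Lemma~\ref{l:fredholm} gives $d_\calF KQ=1-\Pi$. If $\Theta$ is exact, then so is $\Pi\Theta$. Choose a linear map $G_1$ from the image of $\Pi$ to $\Omega^1(\calF)$ that assigns primitives to exact forms, and set $G=KQ+G_1\Pi$.
\end{proof}

\section{Leafwise reduced cohomology and paths of finite weight}

Let $L$ be a leaf without holonomy and $p\in L$. Then $w=w_p$ is a function on $L$. Let $c:\R\to L$ be a piecewise smooth path of unit speed, with $c(0)=p$ and weight at most $S$. For $r\ge1$ and $\omega\in\Omega^1(\calF)$, define
$$\Phi_r(\omega)=\int_{-\infty}^{\infty}\frac{\partial^r}{\partial t^r}\Big|_{t=0}\omega(\dot c_t(s))\,ds .$$
We can write $\omega(\dot c_t(s))=F(\dot c(s),h_s(t))$, where the derivatives $\partial_y^jF(\dot c(s),0)$, $j\le r$, are $O(\|\omega\|_r)$. By the chain rule and Lemma~\ref{l:distortion}, the integrand is bounded by $C\|\omega\|_r\,w(c(s))$. Hence
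\begin{equation}\label{e:flux}
|\Phi_r(\omega)|\le C(r,S)\,\|\omega\|_r .
\end{equation}
If $\omega=d_\calF u$, the integrand is the derivative in $s$ of $\partial_t^r|_{t=0}\,u(c_t(s))$. This is $O(w(c(s)))$, which tends to zero as $s\to\pm\infty$ by \eqref{e:lip}. So $\Phi_r$ is a functional on $\calH^1(\calF)$.

Next let $\kappa$ be a form on $L$ supported in the interior of a compact connected surface $\Sigma\ni p$. For a small interval $I$, the map $(x,t)\mapsto\varphi^{h_x(t)}(x)$ embeds $\Sigma\times I$ in $M$, taking slices into leaves. Fix $f\in C_c^\infty(\R)$ with $f^{(r)}(0)=1$. For large $\lambda$, define a leafwise form on $M$ by
$$\kappa_\lambda=\lambda^{-r}f(\lambda t)\,\kappa$$
on $\Sigma\times I$, and by zero elsewhere. Clearly $d_\calF\kappa_\lambda=(d\kappa)_\lambda$.

\begin{lem}\label{l:pairing}
As $\lambda\to\infty$, we have $\|\kappa_\lambda\|_{r-1}\to0$ and
$$\limsup\|\kappa_\lambda\|_r\le C_r\sup_L\,w^{-r}|\kappa|,$$
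where $C_r$ is independent of $p$ and $\kappa$. If $\kappa$ has degree one, then $\Phi_r(\kappa_\lambda)\to\int_c\kappa$.
\end{lem}

\begin{proof}
In a chart, $t$ is locally a function of $y$, and $|dt/dy|$ is comparable to $1/w$ where $t=0$. When $\kappa_\lambda$ is differentiated at most $r$ times, all terms are $O(1/\lambda)$ except $f^{(r)}(\lambda t)(dt/dy)^r\kappa$. This proves the estimates.

If $c(s)$ is interior to $\Sigma$, then $c_t(s)$ is the point $(c(s),t)\in\Sigma\times I$ for small $t$, because $L$ has no holonomy. There the integrand of $\Phi_r(\kappa_\lambda)$ equals $\kappa(\dot c(s))$. If $c(s)\notin\supp\kappa$, the integrand vanishes for large $\lambda$. Dominated convergence gives the limit.
\end{proof}

If $\dim\calH^1(\calF)<\infty$, the projection of the closed forms onto $\calH^1(\calF)$ is continuous for some norm $\|\cdot\|_{r_1}$. So, for $r>r_1$,
\begin{equation}\label{e:null}
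d_\calF\omega_\lambda=0\quad\text{and}\quad\|\omega_\lambda\|_{r-1}\to0\quad\Longrightarrow\quad\Phi_r(\omega_\lambda)\to0 .
\end{equation}

\begin{prop}\label{p:planes}
If $\dim\calH^1(\calF)<\infty$, every leaf $L$ without holonomy is a plane.
\end{prop}

\begin{proof}
Otherwise the open oriented surface $L$ contains a simple closed curve $\sigma$ that is not null-homologous. Let $\kappa$ be a closed $1$-form supported near $\sigma$ and Poincar\'e dual to it. By Lemma~\ref{l:pairing} and \eqref{e:null}, every path $c:\R\to L$ of finite weight has zero intersection number with $\sigma$. Such paths exist by Lemma~\ref{l:rays}, and any loop can be inserted in them. So $\sigma$ separates $L$ into two pieces, both of them unbounded and of infinite area.

We claim that $\inf_Uw=0$ for each piece $U$. If not, almost every Brownian path starting in $U$ meets $\sigma$, because $w\to0$ along it. Exhaust $\overline U$ by compact smooth domains $U_n\supset\sigma$. Let $u_n$ be harmonic on $U_n$, equal to $1$ on $\sigma$ and to $0$ on the rest of $\partial U_n$. Then $u_n$ increases to $1$, and its Dirichlet integral decreases. Extend $u_n$ by zero in $U$, and by a fixed cut-off function on the other side of $\sigma$. Then $m_n=\int_Lu_n^2\to\infty$, while
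$$\Big|\int_Lu_n^2\,d_\calF\omega\Big|\le C\,\|\omega\|_0\,m_n^{1/2}\qquad(\omega\in\Omega^1(\calF)).$$
So any limit of the positive currents $\Theta\mapsto m_n^{-1}\int_Lu_n^2\,\Theta$ is closed and non-zero. It defines an invariant transverse measure \cite{Su}, which is impossible. This proves the claim.

Let $S=S(\pi)$. In each piece choose $q$ with $(1+AS)\,w(q)<\min_\sigma w$, and a ray from $q$ given by Lemma~\ref{l:rays}. By Lemma~\ref{l:distortion} these rays do not meet $\sigma$. Joining their initial points gives a path of finite weight with intersection number $\pm1$, a contradiction.
\end{proof}

\begin{prop}\label{p:cone}
Suppose that $\calF$ is expanding and $\dim\calH^1(\calF)<\infty$. For each $\theta\in(0,1)$ there is $\Lambda$ such that, for all $p$, any two points $q_\pm\in\wL_p$ with $w_p(q_\pm)>\Lambda$ make an angle at most $\theta$ at $p$.
\end{prop}

\begin{proof}
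Fix $r>\max(r_0,r_1)$. Suppose that $\Lambda$ is large, $w_p(q_\pm)>\Lambda$, and the angle exceeds $\theta$. These conditions are open. So we can assume that $p$ lies in a leaf $L$ without holonomy, which is a plane by Proposition~\ref{p:planes}.

The directions of $q_\pm$ divide the circle of directions at $p$ into two arcs. In the central part of length $\theta/2$ of each one, take a ray of weight at most $S(\theta/2)$. Let $c$ be the union of these two rays. By \eqref{e:lip} the points $q_\pm$ are far from $p$, so $c$ separates the unit balls centered at them. Take $2$-forms $\nu_\pm$ of integral one supported in these balls, with $|\nu_\pm|\le1$. Take a compactly supported $\kappa$ with $d\kappa=\nu_+-\nu_-$. By Stokes' theorem, $\int_c\kappa=\pm1$.

With $G$ as in Proposition~\ref{p:primitive}, the forms
$$\omega_\lambda=\kappa_\lambda-G\,d_\calF\kappa_\lambda$$
are closed, and $\|\omega_\lambda\|_{r-1}\to0$ by Lemma~\ref{l:pairing} applied to $\kappa$ and $d\kappa$. Now \eqref{e:null}, \eqref{e:flux} and Lemma~\ref{l:pairing} give
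$$1=\lim|\Phi_r(G\,d_\calF\kappa_\lambda)|\le C\limsup\|(d\kappa)_\lambda\|_r\le C'\Lambda^{-r},$$
where $C'$ depends only on $\calF$, $r$ and $\theta$. This is false for large $\Lambda$.
\end{proof}

\section{Case where some leaf is a plane}

The following result removes the hypothesis of expansion from Proposition~\ref{p:cone}. Its proof takes up this section and does not involve cohomology.

\begin{prop}\label{p:expanding}
If some leaf is a plane, then $\calF$ is expanding.
\end{prop}

\subsection{Holonomy maps close to the identity}

In this subsection we suppose that $\calF$ is \emph{not} expanding. Since leaves are dense, no arc of $T$ can then consist of points $p$ with $w_p$ unbounded. The first lemma uses the rescaling argument of Nakai and Rebelo \cite{Nak,Re}.

\begin{lem}\label{l:rescale}
Let $g_n$ be holonomy maps converging to the identity in the $C^1$ topology on a neighborhood of a hyperbolic point $z$. Then $g_n(z)=z$ for large $n$.
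\end{lem}

\begin{proof}
By Sternberg's theorem there is a coordinate $t\in[-1,1]$ centered at $z$ in which $t\mapsto\mu t$ is a holonomy map, with $0<\mu<1$. Suppose that $g_n(0)\ne0$ along a subsequence. Choose $k_n\to\infty$ with $\mu^2/8\le\mu^{-k_n}|g_n(0)|\le\mu/8$. A subsequence of the holonomy maps $\mu^{-k_n}g_n(\mu^{k_n}t)$ converges in $C^1$ on $[-3/4,3/4]$ to a translation by some $b$ with $0<|b|\le\mu/8$.

Let $g$ be one of these maps, close enough to the limit. Each point of $[-1/2,1/2]$ is taken into $[-\mu/4,\mu/4]$ by a bounded power of $g$ or $g^{-1}$, with derivative at least $\mu^{1/2}$. Composing with $t\mapsto t/\mu$, we return to $[-1/2,1/2]$ with derivative at least $\mu^{-1/2}$. By iteration, $w_p$ is unbounded for every $p$ in this interval, a contradiction.
\end{proof}

A \emph{tube} is a pair $(U,g)$, where $U\subset T$ is an open arc and $g$ is a holonomy map of $\overline U$ onto itself without fixed points in $U$. It is \emph{thin} if the total variation of $\log g'$ on $U$ is at most $1/10$. The next proof is Duminy's argument; see \cite[Chapter~3]{Nav}.

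\begin{lem}\label{l:duminy}
Let $(U,u)$ and $(U',v)$ be thin tubes of lengths less than $1/4$, with $1/2\le|U|/|U'|\le2$. Then $U$ and $U'$ are equal or disjoint.
\end{lem}

\begin{proof}
Otherwise an end point of one arc lies in the other. By symmetry we can assume $U=(0,b)$ and $0\in U'$. Passing to inverses, we can assume $u(x)<x$ on $U$ and $v(x)>x$ on $U'$. Put $\epsilon=1/10$. The maps $u^{\pm1},v^{\pm1}$ have derivatives in $[e^{-\epsilon},e^\epsilon]$. So each one moves a point by at most $2\epsilon$ times its distance to the boundary of the corresponding arc. Hence, for $c=v(0)$, the interval $J=(c,u^{-1}(c)]$ lies in $U\cap U'$, and $v^{-1}(J)=(0,c']$ with $c'\le e^\epsilon|J|\le c$.

For $x\in J$, let $n$ be such that $v^{-1}(x)\in u^n(J)$, and put $H(x)=u^{-n}v^{-1}(x)\in J$. Since $u^n(c)<c'$,
$$|u^n(J)|\le2\epsilon\,u^n(c)\le2\epsilon e^\epsilon|J|.$$
The intervals $u^i(J)$ are disjoint, so $\log(u^n)'$ varies by at most $\epsilon$ on $J$. Therefore
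$$(u^{-n}v^{-1})'(x)\ge e^{-2\epsilon}\,|J|/|u^n(J)|\ge e^{-3\epsilon}/(2\epsilon)>2 .$$
Iterating $H$ shows that $w_p$ is unbounded for all $p\in J$, a contradiction.
\end{proof}

We shall transport tubes by long compositions of holonomy maps. Lemma~\ref{l:duminy} bounds only the sum of the \emph{squares} of their lengths, and this is why a projectively invariant measure of thinness is needed. On $U=(a,b)$ use the coordinate $s=\log\frac{x-a}{b-x}\in\R$. Increasing M\"obius maps between intervals are translations in these coordinates. For a tube $(U,g)$, write $g$ as $s\mapsto s+\Delta(s)$, and set
$$E(U,g)=\sup|\Delta|+\int|\Delta'|\,ds+\int|\Delta''|\,ds .$$

By compactness of $M$, there are a finite set $\mathcal G$ of holonomy maps between compact arcs and a number $\delta_0\in(0,1/4)$ with the following property. Every holonomy germ of $T$ is a composition of germs of elements of $\mathcal G$, taken at points at distance greater than $\delta_0$ from the ends of their domains. We may decrease $\delta_0$ as needed.

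\begin{lem}\label{l:energy}
There is a constant $C$ such that, for every tube $(U,g)$:
\begin{enumerate}
\item[(i)] If $E(U,g)\le1/2$, the variation of $\log g'$ on $U$ is at most $C\,E(U,g)$.
\item[(ii)] If $\epsilon=\|g-\id\|_{C^3(U)}$ is small enough, then $E(U,g)\le C\epsilon$.
\item[(iii)] If $E(U,g)\le1/2$, $|U|<\delta_0$, and $\gamma\in\mathcal G$ is defined on $U$, then
$$E(\gamma U,\gamma g\gamma^{-1})\le(1+C|U|^2)\,E(U,g).$$
\end{enumerate}
\end{lem}

\begin{proof}
Note that $\sup|\Delta'|\le\int|\Delta''|$. With $l(s)=\log(dx/ds)$ we have
$$\log g'=\log(1+\Delta'(s))+l(s+\Delta(s))-l(s).$$
Since $l'$ is bounded and $l''$ is integrable, differentiating gives (i).

Let $k$ be a diffeomorphism of $[0,1]$ with $\epsilon=\|k-\id\|_{C^{m+1}}$ small. In the coordinate $s$, its displacement is
$$\log\frac{k(x)}{x}-\log\frac{1-k(x)}{1-x},$$
which has $C^m$ norm $O(\epsilon)$ as a function of $x\in[0,1]$. Since $d/ds=x(1-x)\,d/dx$, its derivatives in $s$ of orders $1,\dots,m$ are $O(\epsilon e^{-|s|})$. After an affine rescaling of $U$, the case $m=2$ gives (ii).

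For (iii), put $\rho=|U|^2$. Compose $\gamma$ with a M\"obius map so that it is tangent to the identity to second order at an end of $U$, and rescale source and target affinely to $[0,1]$. The result is $O(\rho)$-close to the identity in $C^4$. So, in the coordinates $s$, the map $\gamma$ is a diffeomorphism $k$ of $\R$ such that $k'-1$, $k''$ and $k'''$ are $O(\rho e^{-|s|})$. The displacement $\tilde\Delta$ of $\gamma g\gamma^{-1}$ satisfies
$$\tilde\Delta\circ k=m\Delta,\qquad m(s)=\int_0^1k'(s+\tau\Delta(s))\,d\tau .$$
Here $m-1$ and $m'$ are $O(\rho e^{-|s|})$, and $m''=O(\rho e^{-|s|}+\rho|\Delta''|)$. Therefore $\sup|\tilde\Delta|\le(1+C\rho)\sup|\Delta|$, and
\begin{align*}
\int|\tilde\Delta'|&=\int|(m\Delta)'|\le\int|\Delta'|+C\rho\,E(U,g),\\
\int|\tilde\Delta''|&=\int\big|\big((m\Delta)'/k'\big)'\big|\le\int|\Delta''|+C\rho\,E(U,g).\qedhere
\end{align*}
\end{proof}

\begin{lem}\label{l:notubes}
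The infimum of $E$ over all tubes is positive.
\end{lem}

\begin{proof}
Every open arc $U$ admits a chain $U=U_0,U_1,\dots,U_n$ with $U_{i+1}=\gamma_i(U_i)$, $\gamma_i\in\mathcal G$, and $|U_n|\ge\delta_0$. To see this, fix a hyperbolic point $z$ and a word in $\mathcal G$ that fixes $z$ and expands near $z$. We may assume that it expands uniformly on the $\delta_0$-neighborhood of $z$. Take some point of $U$ to $z$ by a word in $\mathcal G$, and then repeat the expanding word. Each letter is defined on the current arc as long as that arc is shorter than $\delta_0$, and this cannot last forever.

Choose $\epsilon_1\le1/2$ so that tubes with $E\le\epsilon_1$ are thin. Let $(U,g)$ be a tube with $E_0=E(U,g)\le e^{-2C}\epsilon_1$. Take a shortest chain for $U$. Then $U_0,\dots,U_{n-1}$ are distinct and shorter than $\delta_0$. Conjugating $g$ along the chain gives tubes $(U_i,g_i)$; put $E_i=E(U_i,g_i)$.

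Suppose that $E_0,\dots,E_i\le\epsilon_1$ for some $i<n$. By Lemma~\ref{l:duminy}, those arcs among $U_0,\dots,U_i$ whose lengths lie in $(2^{-k-1},2^{-k}]$ are pairwise disjoint. So the squares of their lengths add up to at most $2^{-k}$. Hence $\sum_{j\le i}|U_j|^2\le2$, and Lemma~\ref{l:energy}(iii) gives $E_{i+1}\le e^{2C}E_0\le\epsilon_1$. By induction, $E_n\le e^{2C}E_0$.

Thus, if the infimum were zero, there would be a sequence of tubes of length at least $\delta_0$ with $E\to0$. Infinitely many of them would contain a fixed neighborhood of some hyperbolic point. Their maps move this point, and tend to the identity in $C^1$ by Lemma~\ref{l:energy}(i). This contradicts Lemma~\ref{l:rescale}.
\end{proof}

\begin{lem}\label{l:area}
Let $L$ be a leaf that is a plane, and $p\in L\cap T$. For $S>0$, let $B_S\subset L$ be the set of points joined to $p$ by a path of weight less than $S$. There is $C$ such that, for $0<\rho\le1$, the area of $B_S\cap\{\rho/2\le w\le2\rho\}$ is at most $C/\rho$.
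\end{lem}

\begin{proof}
First, if holonomy maps $g_n$ tend to the identity in $C^3$ near $p$, then $g_n(p)=p$ for large $n$. Indeed, by Lemma~\ref{l:rescale} they eventually fix a hyperbolic point on each side of $p$. If $g_n(p)\ne p$, the fixed points nearest to $p$ bound a tube. By Lemmas~\ref{l:energy}(ii) and~\ref{l:notubes}, this cannot happen for large $n$.

Every point of $L$ is at bounded leafwise distance from $T$. So it is enough to show the following, for fixed $S'$ and $K$: there are $O(1/\rho)$ points $y\in B_{S'}\cap T$ with $\rho/K\le w(y)\le K\rho$. By Lemma~\ref{l:distortion}, the holonomy from $p$ to such a point has the form $t\mapsto y+h(t)$ on a fixed interval $[-\delta,\delta]$. Moreover $h/\rho$ is bounded in $C^4$, and its derivative is bounded below. So these functions $h/\rho$ form a precompact set in $C^3$.

Suppose that the bound fails. By the pigeonhole principle, for each $\epsilon>0$ there are a value of $\rho$ and two such points $y_1\ne y_2$ with
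$$|y_1-y_2|<\epsilon\rho,\qquad\|h_1-h_2\|_{C^3}<\epsilon\rho .$$
The holonomy map $t\mapsto h_2^{-1}(h_1(t)+y_1-y_2)$ moves $p$. It tends to the identity in $C^3$ on $[-\delta/2,\delta/2]$ as $\epsilon\to0$, which contradicts the first paragraph.
\end{proof}

\subsection{The nonlinearity at infinity}

Call a point $a$ of the circle at infinity $\partial\wL_p$ \emph{contracting} if the rays to $a$ have finite weight. By \eqref{e:lip}, the function $N$ has then a limit $b(a)$ along these rays, independent of the ray. A change of base point modifies $b$ by an increasing affine map. By Lemma~\ref{l:rays}, contracting points are dense.

Orient the circles at infinity by the orientation of $\calF$. An arc $[a,a']$ with contracting ends is \emph{rising} if $b(a')>b(a)$, and \emph{falling} if $b(a')<b(a)$. Its \emph{jump} is $|b(a')-b(a)|$. Let $\Var[a,a']$ be the supremum of the sums of jumps over its finite subdivisions by contracting points.

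Given a geodesic $\ell:\R\to\wL_p$, write $q_j=\ell(j)$ for $j\in\Z$. The perpendiculars to $\ell$ at $q_j$ and $q_{j+1}$ bound two open arcs at infinity, called the \emph{side arcs} of $q_j$. They are seen from $q_j$ under a fixed angle. So, by Lemma~\ref{l:rays}, each of them contains a point $a_j$ such that the ray $[q_j,a_j)$ has weight at most $Cw(q_j)$. In particular,
\begin{equation}\label{e:side}
|b(a_j)-N(q_j)|\le C_0\,w(q_j),
\end{equation}
where $C_0$ depends only on $\calF$.

\begin{lem}\label{l:finitevar}
If $\calF$ is not expanding and the leaf $L$ is a plane, then some arc of $\partial L$ has finite variation.
\end{lem}

\begin{proof}
Fix $p\in L\cap T$ and a ray of finite weight from $p$, and take the points $a_j$, $j\ge0$, on one side of it. Since triangles are thin, the rays $[p,a_j)$ have weights bounded by some $S$. Let $B=B_{S+2}$. By Lemma~\ref{l:area}, \eqref{e:lip} and the coarea formula, there are arbitrarily small regular values $\tau$ of $w$ such that the curve $B\cap\{w=\tau\}$ has total weight at most a constant $C_1$. Select $K>2C_1+2$ of the rays $[p,a_j)$. They divide $L$ into $K$ sectors.

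Fix such a value $\tau<1$. For each selected ray, some component of $\{w=\tau\}$ separates $p$ from the end of the ray. This component is either a circle around $p$, which meets all the rays, or a properly embedded line, which has infinite weight. Follow it from a point of the ray until it meets another selected ray or its weight reaches $1$. The resulting arc lies in $B$, within the two sectors adjacent to the ray. If none of these $K$ arcs met another ray, each point would lie in at most two of them, giving $K\le2C_1$. So some sector is crossed from side to side by an arc of $\{w=\tau\}$ of weight at most $1$.

One sector occurs for a sequence of values $\tau\to0$. Let $[a,a']$ be its arc at infinity, and take any finite subdivision of it. The crossing arcs meet, in order, the rays from $p$ to the subdivision points, at points that go to infinity. By \eqref{e:lip}, the sum of the jumps is at most $A$.
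\end{proof}

\begin{lem}\label{l:spread}
There is $c>0$ such that the following holds for every side arc $\alpha$ of a point $q_j$, on any geodesic of any $\wL_p$.
\begin{enumerate}
\item[(i)] If $b$ is non-constant for some leaf, then $\alpha$ contains an arc with jump at least $c\,w(q_j)$.
\item[(ii)] If some leaf has two disjoint rising arcs, then $\alpha$ contains a rising arc with jump at least $c\,w(q_j)$. The same holds for falling arcs.
\end{enumerate}
\end{lem}

\begin{proof}
Let $e_1,\dots,e_4$ be distinct contracting points of some $\partial\wL_{p_0}$. If $q\in M$ is close to $p_0$, there are contracting points $e_i'\in\partial\wL_q$ whose directions are close to those of the $e_i$, and such that $b(e_i')$, computed with base point $q$, is close to $b(e_i)$. Indeed, take a long initial segment of $[p_0,e_i)$. At its end, $w$ is small and $N$ is close to $b(e_i)$. The same is true for a nearby segment from $q$. Now apply Lemma~\ref{l:rays} to the forward half circle of directions at the end of that segment.

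In this way we get a neighborhood $W$ of $p_0$ and $\theta_0>0$ such that the $e_i'$ make mutual angles greater than $\theta_0$ at each $q\in W$. Since all leaves are dense, there is $R$ such that every leafwise ball of radius $R$ meets $W$. Take such a ball centered on the ray from $q_j$ to the middle of $\alpha$, at a large fixed distance from $q_j$. It contains a point $q$ over $W$, from which the complement of $\alpha$ is seen under an angle less than $\theta_0$. Moreover $w(q)$ is comparable to $w(q_j)$. The complement of $\alpha$ contains at most one of the $e_i'$, and it meets at most one of any two disjoint arcs bounded by them.

For (ii), let the $e_i$ be the ends of the two given arcs. For (i), suppose $b(a)\ne b(a')$. By \eqref{e:side}, applied to the geodesic from $a$ to $a'$, we can choose $e_1,e_2$ with $b$ close to $b(a)$, and $e_3,e_4$ with $b$ close to $b(a')$. Then any three of the $e_i'$ include a pair with a definite jump.
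\end{proof}

\begin{lem}\label{l:infinitevar}
Suppose that some leaf has two disjoint rising arcs, and some leaf has two disjoint falling arcs. Then every arc of every leaf has infinite variation.
\end{lem}

\begin{proof}
Let $\ell$ be the geodesic from $a$ to $a'$, where both points are contracting, and consider its side arcs contained in $[a,a']$. For even $j$, take $a_j$ as in \eqref{e:side}. Then $b(a_j)$ tends to $b(a)$ as $j\to-\infty$, and to $b(a')$ as $j\to\infty$. For odd $j$, use Lemma~\ref{l:spread}(ii) to insert between $a_{j-1}$ and $a_{j+1}$ a falling arc if $b(a_{j+1})\ge b(a_{j-1})$, and a rising arc otherwise. This shows that
$$\Var[a_{j-1},a_{j+1}]\ge|b(a_{j+1})-b(a_{j-1})|+2c\,w(q_j).$$
Summing over $j$ and using \eqref{e:lip}, we obtain
$$\Var[a,a']\ge|b(a')-b(a)|+c'\int_\ell w\,ds\ge(1+c'/A)\,|b(a')-b(a)|,$$
with $c'>0$ independent of the arc. In particular $\Var[a,a']>0$. Applying the inequality to the pieces of an arbitrary subdivision gives $\Var[a,a']\ge(1+c'/A)\Var[a,a']$. So the variation is infinite.
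\end{proof}

\subsection{Proof of Proposition~\ref{p:expanding}}

Suppose that some leaf is a plane and that $w=w_p$ is bounded for some $p$. By Lemmas~\ref{l:finitevar} and~\ref{l:infinitevar}, after reversing the orientation of the leaves if necessary, no leaf has two disjoint falling arcs.

Assume first that $b$ is non-constant for some leaf. By Lemma~\ref{l:spread}(i), it is non-constant on $\partial\wL_p$. So this circle has a falling arc. Every subdivision of a falling arc has a falling piece, so there are falling arcs shrinking to a point $\zeta$. Any closed arc that misses $\zeta$ is disjoint from one of them, and therefore is not falling. Thus $b$ is monotone on the contracting points of $\partial\wL_p\setminus\{\zeta\}$.

Take a geodesic $\ell$ with $\ell(+\infty)=\zeta$, and points $a_j^\pm$ satisfying \eqref{e:side} in the two side arcs of $q_j$. The arc between them that misses $\zeta$ contains the side arcs of all $q_i$ with $i<j$. By monotonicity and Lemma~\ref{l:spread}(i),
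$$2C_0\,w(q_j)\ge|b(a_j^+)-b(a_j^-)|\ge c\sum_{0\le i<j}w(q_i).$$
So $w(q_j)$ grows exponentially, a contradiction.

Assume now that $b$ is constant for every leaf. Then \eqref{e:side} gives $|N_q|\le C_0(1+w_q)$ on $\wL_q$, for every $q\in M$. Hence the holonomy $h$ along any path from $p$ satisfies $|h''|\le C_0h'(1+h')$ wherever it is defined, and $h'(0)\le\sup w_p$. It follows that there is $\delta>0$ such that all these maps are defined on $[-\delta,\delta]$, with $h'\le2\sup w_p$.

For $|t|\le\delta$, the map $q\mapsto\varphi^{h_q(t)}(q)$ is a local diffeomorphism from $\wL_p$ to the leaf through $\varphi^t(p)$ that distorts lengths by a bounded factor. So it is a covering, and $w_{\varphi^t(p)}$ is bounded. But a leaf with hyperbolic holonomy passes through one of the points $\varphi^t(p)$. This contradiction completes the proof.\qed

\section{Case of foliations with holonomy}\label{s:anosov}

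We can now prove Theorem~\ref{t:holonomy}. The implications (iv)$\Rightarrow$(iii) and (ii)$\Rightarrow$(i) are trivial, and (iii)$\Rightarrow$(ii) is Proposition~\ref{p:finite}.

The implication (iii)$\Rightarrow$(iv) is the following known theorem: \emph{if the weak stable foliation of an Anosov flow on a closed three-manifold is $C^\infty$, then it is $C^\infty$ conjugate to an algebraic Anosov foliation.} Such a foliation is transversely projective by Ghys \cite{Gh}, the flow is then topologically equivalent to an algebraic one by Barbot \cite{Ba}, and the smooth classification comes from \cite{Gh,GS}. A stronger version is proved by Asaoka \cite{As}.

It remains to prove (i)$\Rightarrow$(iii). Passing from a distinguished point at infinity of each leaf to an Anosov flow is a familiar step; compare \cite{Cal}. Assume (i). By Propositions~\ref{p:planes} and~\ref{p:expanding}, $\calF$ is expanding. By Proposition~\ref{p:cone}, all sequences in $\wL_p$ along which $w_p\to\infty$ converge to the same point $\zeta\in\partial\wL_p$. Let $X(p)$ be the unit vector pointing to $\zeta$. The condition $w_p(\exp v)>\Lambda$ is open in $v\in T\calF$, and it forces the angle between $v$ and $X(p)$ to be at most $\theta$. So $X$ is continuous on $M$.

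The point $\zeta$ does not depend on the base point in the leaf. So, on each $\wL_p$, the field $X$ is tangent to the geodesics ending at $\zeta$. Hence $\nabla_YX=\langle Y,X\rangle X-Y$ along the leaves. In particular, the first leafwise derivatives of $X$ are continuous on $M$, and its leafwise divergence is $-1$.

By compactness there is $R$ such that, for every $p$, some $q$ at distance at most $R$ has $w_p(q)>2$. Iterating, we get points $q_0=p,q_1,\dots$ in $\wL_p$ with $w_p(q_n)\ge2^n$ and, by \eqref{e:lip},
$$|m-n|\,A^{-1}\log2\le\operatorname{dist}(q_m,q_n)\le|m-n|\,R .$$
This quasi-geodesic converges to $\zeta$, so it lies at uniformly bounded Hausdorff distance from the ray $[p,\zeta)$. Therefore $w_p\ge c\,2^{s/R}$ at distance $s$ along this ray, with $c>0$ independent of $p$. Thus, at some time $\tau$, the linear holonomy along every orbit of $X$ exceeds $3$.

By convolution in foliation charts, approximate $X$ and its first leafwise derivatives uniformly by those of a $C^\infty$ vector field $X'$ tangent to $\calF$. If the approximation is good enough, the leafwise divergence of $X'$ is less than $-1/2$, and the linear holonomy along its orbits exceeds $2$ at time $\tau$. So the flow of $X'$ contracts the line bundle $T\calF/\R X'$ uniformly, and expands $TM/T\calF$ uniformly. Hence $T\calF/\R X'$ has an invariant expanded complement in $TM/\R X'$, given by the usual convergent series. Thus the linear Poincar\'e flow is hyperbolic, which means that $X'$ is Anosov \cite{Do}. Its weak stable bundle is $T\calF$.\qed

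\section{Case of foliations without holonomy}

Here we prove Theorem~\ref{t:noholonomy}. We use the following description of foliations without holonomy; see \cite{Sa} and \cite[Chapter~9]{CC}. For a possibly different smooth structure, $\calF$ is defined by a closed $1$-form. Its group of periods $P$ has a basis $a_0,\dots,a_d$ with $d\ge1$. The kernel of $\pi_1(M)\to P$ is the fundamental group of each leaf. The leaves have two ends if $d=1$, and one end if $d\ge2$.

For the original smooth structure, the lifted leaves are the fibers of a bundle $\widetilde M\to\R$, and $\pi_1(M)$ acts on $\R$ through a free $C^\infty$ action of $P$. Dividing by $a_0$, we obtain commuting circle diffeomorphisms $f_1,\dots,f_d$ that generate the holonomy pseudogroup. A homeomorphism $\phi$ of $S^1=\R/\Z$ conjugates them to the rotations by $\alpha_i=a_i/a_0$; that is, $\phi f_i=\phi+\alpha_i$. Let $\mu$ be their invariant probability measure. By Haefliger \cite{Ha},
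\begin{equation}\label{e:top}
H^2(\calF)\cong C^\infty(S^1)\Big/\Big\{\sum_i(u_i\circ f_i-u_i)\ :\ u_i\in C^\infty(S^1)\Big\}
\end{equation}
as topological vector spaces. By Avila and Kocsard \cite{AK}, the distributions invariant under a $C^\infty$ circle diffeomorphism with irrational rotation number are the multiples of its invariant measure. So $\dim\calH^2(\calF)=1$.

\subsection{Proof of (i)}
A handle in a leaf contains two circles with intersection number one and trivial holonomy. This would give $\dim\calH^1(\calF)=\infty$ by \cite[Corollary~2.3]{AH}. So the leaves have genus zero, and are planes or cylinders. Thus $\pi_1(M)$ is solvable and $b_1(M)\ge2$. By Tischler's theorem \cite{Ti}, $M$ fibers over the circle. The fiber must be a torus, and the monodromy, which lies in $SL(2,\Z)$, must have the eigenvalue $1$. So $M$ is a nilmanifold.

By Nomizu's theorem \cite{No}, the closed form defining $\calF$ is cohomologous to a left invariant form, which has no zeros. Cohomologous non-singular closed $1$-forms on a closed three-manifold are isotopic, by Laudenbach and Blank \cite{LB}. This proves (i). The conjugacy is $C^\infty$ if $\phi$ is a $C^\infty$ diffeomorphism, since the smooth structure need not be changed in that case.

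\subsection{Proof of (ii)}
Here $d=1$. There is an infinite cyclic covering $M'$ of $M$ whose leaves are the fibers of a bundle $D:M'\to S^1$. A generator $\gamma$ of its deck transformations satisfies $D\gamma=f_1D$. The period of a leafwise closed $1$-form on the core of the cylinders is constant, because the leaves are dense. The forms for which it vanishes lift to the forms $d_\calF U$, where $U$ belongs to the Fr\'echet space
$$\mathcal U=\{U\in C^\infty(M')\ :\ U\circ\gamma-U=a\circ D\ \text{for some }a\in C^\infty(S^1)\}.$$
The map $U\mapsto a$ is surjective, because $\gamma$ generates a proper free action. So it is open.

If $a=u\circ f_1-u$, then $U-u\circ D$ descends to $M$, and $d_\calF U$ is exact on $M$. If $\mu(a)=0$, then $a$ is a limit of such coboundaries by \cite{AK}. By openness, $d_\calF U$ is then a limit of exact forms. Hence $\dim\calH^1(\calF)\le2$.

\subsection{Proof of (iii)}
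For a Diophantine nilfoliation by cylinders, every $a$ with $\mu(a)=0$ is a coboundary, by Fourier series. So $\dim H^\cdot(\calF)<\infty$ by \eqref{e:top} and the proof of (ii). For planes, this is the computation in \cite{AS}.

Conversely, suppose that $\dim H^\cdot(\calF)<\infty$. It is enough to prove \eqref{e:dioph}. Indeed, that condition implies that $\phi$ is a $C^\infty$ diffeomorphism, by Yoccoz \cite{Yo} for $d=1$ and by Fayad and Khanin \cite{FaK} for $d\ge2$; then the proof of (i) applies.

The denominator in \eqref{e:top} has finite codimension. So it is closed, and it equals $\ker\mu$. By the open mapping theorem, there are $r$ and $C$ such that every $v\in\ker\mu$ can be written as
\begin{equation}\label{e:solve}
v=\sum_i(u_i\circ f_i-u_i),\qquad\|u_i\|_{C^1}\le C\|v\|_{C^r}.
\end{equation}
Given $\chi\in C^\infty(S^1)$, apply this to the function $v\in\ker\mu$ with $v'=\chi-\int\chi$, and differentiate. For every probability density $\psi$ we get
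\begin{equation}\label{e:density}
\Big|\int\chi\psi\,dx-\int\chi\,dx\Big|\le C\,\|\chi\|_{C^r}\max_i\int|\psi\circ f_i^{-1}-\psi|\,dx .
\end{equation}
Let $\epsilon=\max_i\|n\alpha_i\|$, which we may suppose small. Below, the constants are independent of $n$. For $\theta\in\R/\Z$, put $\xi_\theta(x)=\|n\phi(x)-\theta\|$.

We first show that the set $\{\xi_\theta\le1/10\}$ has Lebesgue measure at least $\epsilon^C$. For $k\in\Z^d$, write $f^k=f_1^{k_1}\cdots f_d^{k_d}$. Unique ergodicity gives $\mu(\log f_j')=0$, so \eqref{e:solve} applies to $\log f_j'$. Hence the average of $\log(f^k)'(x)$ over a cube of side $m$ in $\Z^d$ changes by $O(1/m)$ when the cube is moved one step, uniformly in $x$. Starting from $m=1$ and doubling the side, we see that this average is $O(\log m)$ when $m$ is a power of $2$ and the cube is at distance $O(m)$ from the origin.

Some set $W=\{\xi_{\theta'}\le1/80\}$ has measure at least $1/40$. The map $f^k$ adds $\sum_ik_in\alpha_i$ to $n\phi$. So there is a cube as above, with $m$ comparable to $1/\epsilon$, such that $f^k(W)\subset\{\xi_\theta\le1/10\}$ for all $k$ in it. By Jensen's inequality, the average of the measures of these sets $f^k(W)$ is at least $m^{-C}/40$. This gives the asserted bound.

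Now let $\psi_\theta$ be the probability density proportional to $\exp(-\epsilon^{-1/2}\xi_\theta)$. Then $|\psi_\theta\circ f_i^{-1}-\psi_\theta|\le2\epsilon^{1/2}\psi_\theta$. By the bound just proved, the mass of $\psi_\theta$ outside $\{\xi_\theta\le1/5\}$ is at most $\epsilon^{-C}\exp(-\epsilon^{-1/2}/10)$, which is less than $1/8$.

The sets $\{\xi_0\le1/5\}$ and $\{\xi_{1/2}\le1/5\}$ are disjoint, and each one is a union of $n$ arcs. Choose $\theta\in\{0,1/2\}$ so that the corresponding set has Lebesgue measure at most $1/2$. There is a function $\chi\ge0$ equal to $1$ on that set, with $\int\chi\le3/4$ and $\|\chi\|_{C^r}\le Cn^r$. With $\psi=\psi_\theta$, inequality \eqref{e:density} gives $1/8\le Cn^r\epsilon^{1/2}$. This is \eqref{e:dioph} with $\tau=2r$.\qed

\begin{thebibliography}{99}

\bibitem{AH} J.A. \'Alvarez L\'opez and G. Hector, \emph{The dimension of the leafwise reduced cohomology}, Amer. J. Math. \textbf{123} (2001), 607--646; arXiv:1311.3518.

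\bibitem{AS} J.L. Arraut and N.M. dos Santos, \emph{Linear foliations of $T^n$}, Bol. Soc. Brasil. Mat. \textbf{21} (1991), 189--204.

\bibitem{As} M. Asaoka, \emph{Codimension-one foliations with a transversely contracting flow}, in: Foliations 2005, World Scientific, 2006, 21--36.

\bibitem{AK} A. Avila and A. Kocsard, \emph{Cohomological equations and invariant distributions for minimal circle diffeomorphisms}, Duke Math. J. \textbf{158} (2011), 501--536.

\bibitem{Ba} T. Barbot, \emph{Caract\'erisation des flots d'Anosov en dimension 3 par leurs feuilletages faibles}, Ergodic Theory Dynam. Systems \textbf{15} (1995), 247--270.

\bibitem{BGSS} E. Breuillard, T. Gelander, J. Souto and P. Storm, \emph{Dense embeddings of surface groups}, Geom. Topol. \textbf{10} (2006), 1373--1389.

\bibitem{Cal} D. Calegari, \emph{Promoting essential laminations}, Invent. Math. \textbf{166} (2006), 583--643.

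\bibitem{Can} A. Candel, \emph{Uniformization of surface laminations}, Ann. Sci. \'Ecole Norm. Sup. \textbf{26} (1993), 489--516.

\bibitem{CC} A. Candel and L. Conlon, \emph{Foliations I}, Grad. Stud. Math. 23, Amer. Math. Soc., 2000.

\bibitem{De} B. Deroin, \emph{Locally discrete expanding groups of analytic diffeomorphisms of the circle}, J. Topol. \textbf{13} (2020), 1216--1229.

\bibitem{DK} B. Deroin and V. Kleptsyn, \emph{Random conformal dynamical systems}, Geom. Funct. Anal. \textbf{17} (2007), 1043--1105.

\bibitem{Do} C.I. Doering, \emph{Persistently transitive vector fields on three-dimensional manifolds}, in: Dynamical systems and bifurcation theory, Pitman Res. Notes Math. Ser. 160, 1987, 59--89.

\bibitem{EMT} D.B.A. Epstein, K.C. Millett and D. Tischler, \emph{Leaves without holonomy}, J. London Math. Soc. \textbf{16} (1977), 548--552.

\bibitem{FaK} B. Fayad and K. Khanin, \emph{Smooth linearization of commuting circle diffeomorphisms}, Ann. of Math. \textbf{170} (2009), 961--980.

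\bibitem{FK} D. Filimonov and V. Kleptsyn, \emph{One-end finitely presented groups acting on the circle}, Nonlinearity \textbf{27} (2014), 1205--1223.

\bibitem{Fo} G. Forni, \emph{On the Greenfield--Wallach and Katok conjectures in dimension three}, Contemp. Math. \textbf{469} (2008), 197--213.

\bibitem{Gh} \'E. Ghys, \emph{Rigidit\'e diff\'erentiable des groupes fuchsiens}, Publ. Math. IH\'ES \textbf{78} (1993), 163--185.

\bibitem{GS} \'E. Ghys and V. Sergiescu, \emph{Stabilit\'e et conjugaison diff\'erentiable pour certains feuilletages}, Topology \textbf{19} (1980), 179--197.

\bibitem{Ha} A. Haefliger, \emph{Some remarks on foliations with minimal leaves}, J. Differential Geom. \textbf{15} (1980), 269--284.

\bibitem{Ko} A. Kocsard, \emph{Cohomologically rigid vector fields: the Katok conjecture in dimension 3}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{26} (2009), 1165--1182.

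\bibitem{LB} F. Laudenbach and S. Blank, \emph{Isotopie de formes ferm\'ees en dimension trois}, Invent. Math. \textbf{54} (1979), 103--177.

\bibitem{MT} H. Maruhashi and M. Tsukamoto, \emph{De Rham cohomology of the weak stable foliation of the geodesic flow of a hyperbolic surface}, preprint, 2021.

\bibitem{Ma} S. Matsumoto, \emph{The parameter rigid flows on orientable 3-manifolds}, Contemp. Math. \textbf{498} (2009), 135--139.

\bibitem{MM} S. Matsumoto and Y. Mitsumatsu, \emph{Leafwise cohomology and rigidity of certain Lie group actions}, Ergodic Theory Dynam. Systems \textbf{23} (2003), 1839--1866.

\bibitem{Nak} I. Nakai, \emph{Separatrices for nonsolvable dynamics on $\mathbb C,0$}, Ann. Inst. Fourier \textbf{44} (1994), 569--599.

\bibitem{Nav} A. Navas, \emph{Groups of circle diffeomorphisms}, University of Chicago Press, 2011.

\bibitem{No} K. Nomizu, \emph{On the cohomology of compact homogeneous spaces of nilpotent Lie groups}, Ann. of Math. \textbf{59} (1954), 531--538.

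\bibitem{Re} J.C. Rebelo, \emph{Ergodicity and rigidity for certain subgroups of $\mathrm{Diff}^\omega(S^1)$}, Ann. Sci. \'Ecole Norm. Sup. \textbf{32} (1999), 433--453.

\bibitem{Ru} D. Ruelle, \emph{The thermodynamic formalism for expanding maps}, Comm. Math. Phys. \textbf{125} (1989), 239--262.

\bibitem{Sa} R. Sacksteder, \emph{Foliations and pseudogroups}, Amer. J. Math. \textbf{87} (1965), 79--102.

\bibitem{Su} D. Sullivan, \emph{Cycles for the dynamical study of foliated manifolds and complex manifolds}, Invent. Math. \textbf{36} (1976), 225--255.

\bibitem{Ti} D. Tischler, \emph{On fibering certain foliated manifolds over $S^1$}, Topology \textbf{9} (1970), 153--154.

\bibitem{Yo} J.-C. Yoccoz, \emph{Conjugaison diff\'erentiable des diff\'eomorphismes du cercle dont le nombre de rotation v\'erifie une condition diophantienne}, Ann. Sci. \'Ecole Norm. Sup. \textbf{17} (1984), 333--359.

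\end{thebibliography}

\end{document}
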